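\documentclass[a4paper,12pt]{article}

\usepackage{parskip}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[titletoc,title]{appendix}
\usepackage{enumitem}
\setlist{nolistsep}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\DP}{\Delta_{\mathcal{P}}}
\newcommand{\DD}{\Delta_{\mathcal{D}}}
\DeclareMathOperator{\dom}{dom}
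\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\prox}{Prox}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Id}{Id}

\title{\bfseries\sffamily Nonzero and Conclusive Limits of Operator Splitting on the Homogeneous Self-Dual Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Douglas-Rachford algorithm on Banjac's homogeneous self-dual embedding for minimizing the sum of two convex functions.
Its iterates were known to stay away from the trivial solution if one function satisfies a sign condition and the embedding has a suitable nonzero solution.
We remove both assumptions.
From an explicit initial point, the iterates of every $n$-dimensional problem keep at least a fraction $5^{-(n+1)}$ of their initial norm, and an exponential dependence on $n$ is unavoidable.
In every Hilbert space we obtain a sharp lower bound on the norm of each iterate, and the relative residual is at most $\pi/\sqrt{2k}$, which is optimal up to the factor $\pi$.
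We then ask whether the limit encodes a primal-dual solution or an infeasibility certificate whenever one exists.
This holds for the SCS algorithm on every convex quadratic program, but fails in general, already for a box constraint in the plane.
An anchored variant has this property for all problems and converges strongly.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{homogeneous self-dual embedding (HSDE)} replaces an optimization problem by a feasibility problem whose solutions can describe optimality as well as infeasibility.
The idea goes back to linear programming \cite{GT56,YTM94} and was later carried over to cone programs \cite{LSZ00}.
Homogeneity has a price.
The origin always solves the embedding, and there can be nonzero solutions that are \emph{non-conclusive}, meaning that they give neither an optimal point nor an infeasibility certificate.
Path-following methods deal with this by approaching a solution in the relative interior of the solution set.
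Permenter, Friberg, and Andersen \cite{PFA17} showed that such a solution is conclusive whenever possible, and otherwise gives a certificate for facial reduction \cite{BW81}.

Much less is known about operator splitting methods.
The SCS solver applies the \emph{Douglas-Rachford algorithm (DRA)} to an embedding of a linear or quadratic cone program \cite{OCPB16,OD21}.
Its iterates are known to be bounded away from zero provided that a conclusive solution exists.
Banjac \cite{Ban26} used perspective functions to extend the embedding and the algorithm to the minimization of $f+g$ for arbitrary proper lower semicontinuous convex functions.
The convergence result in \cite[\S4.5.1]{Ban26} excludes a zero limit under two assumptions: the function $(x,\nu)\mapsto g(x)+g^*(-\nu)$ is nonnegative, and the embedding has a solution in which one of the scalar variables $\tau,\kappa$ is nonzero.
More recently, Lu and Tang \cite{LT26} applied a restarted Halpern iteration to an embedding of a linear program, and gave an initialization condition that ensures a nonzero limit.

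The lower bounds in \cite{OCPB16,OD21,Ban26} come from comparing the iterates with a fixed solution.
They therefore depend on the unknown solution, and they say nothing about weakly infeasible problems, unattained optimal values, or duality gaps.
They also leave open whether the limit is conclusive, even for linear programs.

In this paper we prove guarantees for the algorithm of \cite{Ban26} that need no assumption on $f$ and $g$.
The main result is Theorem~\ref{thm:main}.
In finite dimensions it bounds the iterates away from zero by a factor that depends only on the dimension, and it shows that the limit always yields a primal-dual solution or a properly separating hyperplane.
In every Hilbert space it gives a sharp lower bound on the norm of the $k$-th iterate and an order-optimal bound on the relative residual, both with absolute constants.

The strongest statement one could hope for is that the limit is conclusive whenever a conclusive solution exists.
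We show that this is false for DRA.
It is true if $f$ is piecewise linear-quadratic and $g$ is the indicator function of a polyhedral cone (Theorem~\ref{thm:plq}), which covers SCS on all convex quadratic programs, and our counterexamples show that the cone can be replaced neither by a box nor by a second-order cone.
The statement becomes true for all $f$ and $g$, with strong convergence, once the problem is lifted to a product space and the iteration is anchored (Theorem~\ref{thm:anchor}).

The proof of the main result compares the iterates with each other instead of with a solution, and shows that their Gram matrix dominates Pascal's triangle.
Binomial recursions are a classical tool for bounding the absolute residual of averaged iterations from above \cite{BB96,CSV14}, while here they bound the norm from below.
The anchored algorithm combines our description of the embedding with known devices: the product space of Pierra \cite{Pie84} and the iteration of Halpern \cite{Hal67,Wit92}, which is also used in \cite{LT26}.
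For a different approach to pathological cone programs, based on several runs of DRA without an embedding, see \cite{LRY19}.

The rest of \S\ref{sec:intro} fixes notation, and \S\ref{sec:prelim} recalls the embedding.
We prove the main result in \S\ref{sec:main}, treat piecewise linear-quadratic problems in \S\ref{sec:plq}, and present the anchored algorithm in \S\ref{sec:anchor}.
The examples in \S\ref{sec:examples} show to what extent the results are sharp.

\subsection{Notation}

We follow \cite{BC17}.
Throughout, $\Nat=\{1,2,\ldots\}$, $\cH$ is a real Hilbert space, and $\Gamma_0(\cH)$ is the class of proper lower semicontinuous convex functions on $\cH$.
We write
\[
  \cX\coloneqq\cH\times\R, \qquad e\coloneqq(0,1)\in\cX .
\]
For a convex set $C$, the symbols $\iota_C$, $\sigma_C$, $P_C$, $N_C$, $C^\ominus$, and $\rec C$ stand for its indicator function, support function, projection operator, normal cone, polar cone, and recession cone.
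For $h\in\Gamma_0(\cH)$, we denote the conjugate by $h^*$, the proximity operator by $\prox_h$, and the recession function by $\rec h$, which equals $\sigma_{\dom h^*}$.
The \emph{perspective} $\widetilde h(x,\tau)$ is $\tau h(x/\tau)$ if $\tau>0$, $(\rec h)(x)$ if $\tau=0$, and $+\infty$ if $\tau<0$.
The set of fixed points of an operator $R$ is $\Fix R$.

\section{Preliminaries on the Embedding}\label{sec:prelim}

Let $f,g\in\Gamma_0(\cH)$ and consider the pair of problems
\begin{align}
  &\underset{x\in\cH}{\rm minimize}\quad f(x)+g(x), \tag{$\mathcal{P}$}\label{eqn:P}\\
  &\underset{\nu\in\cH}{\rm maximize}\quad -f^*(\nu)-g^*(-\nu). \tag{$\mathcal{D}$}\label{eqn:D}
\end{align}
We do not assume strong duality.
A \emph{primal-dual solution} is a pair $(x,\nu)$ with $\nu\in\partial f(x)$ and $-\nu\in\partial g(x)$.

\subsection{Conclusive solutions}

We always write $u=(x,\tau)$, $v=(\nu,\kappa)$, and $w=(p,r)$ for the components of $u,v,w\in\cX$, and we use the same bars and indices on the components.
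For $h\in\Gamma_0(\cH)$ let
\[
  \cC_h\coloneqq\big\{(u,v)\in\cX\times\cX \mid \widetilde h(x,\tau)+\widetilde{h^*}(\nu,\tau)\le-\kappa\big\}.
\]
In this notation the embedding of \cite[\S3]{Ban26} reads
\begin{equation}\label{eqn:hsde}
  \text{find $(u,v)$ such that}\quad (u,v)\in\cC_f \quad\text{and}\quad (u,-v)\in\cC_g. \tag{HSDE}
\end{equation}
If a solution has $\tau>0$, then $(x/\tau,\nu/\tau)$ is a primal-dual solution, and every primal-dual solution arises in this way.
If $\tau=0$, then adding the two constraints gives $\DP(\nu)+\DD(x)\le0$, where
\[
  \DP(\nu)\coloneqq\sigma_{\dom f}(\nu)+\sigma_{\dom g}(-\nu),\qquad
  \DD(x)\coloneqq\sigma_{\dom f^*}(x)+\sigma_{\dom g^*}(x).
\]
The inequalities $\DP(\nu)<0$ and $\DD(x)<0$ certify strong infeasibility of \eqref{eqn:P} and \eqref{eqn:D}, respectively.
We call a solution \emph{conclusive} if $\tau>0$ or if one of these strict inequalities holds.

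We also need a weaker notion.
The vector $\nu$ \emph{separates the primal domains properly} if $\DP(\nu)\le0$ and $\ip{\cdot}{\nu}$ is not constant on $\dom f\cup\dom g$.
Likewise, $x$ \emph{separates the dual domains properly} if $\DD(x)\le0$ and $\ip{x}{\cdot}$ is not constant on $\dom f^*\cup(-\dom g^*)$.
An infeasibility certificate separates properly.
Any other properly separating vector confines the feasible set to a hyperplane, as in a step of facial reduction.

\subsection{The Douglas-Rachford operator}

The following fact is a consequence of \cite[Thm.~14.4]{Roc70}.

\begin{proposition}[{\cite[\S3.5]{Ban26}}]\label{prop:polar}
For $h\in\Gamma_0(\cH)$, the set $\cC_h$ is a nonempty closed convex cone, and $\cC_h^\ominus=\{(v,u)\mid(u,v)\in\cC_h\}$.
\end{proposition}

In particular,
\begin{equation}\label{eqn:cross}
  \ip{u}{v'}+\ip{u'}{v}\le0\qquad\text{for all }(u,v),(u',v')\in\cC_h .
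\end{equation}
If $(u,v)=P_{\cC_h}(w,w)$, then $(v,u)=P_{\cC_h^\ominus}(w,w)$ by symmetry.
Moreau's decomposition thus shows that every $w\in\cX$ can be written in exactly one way as
\[
  w=u+v,\qquad (u,v)\in\cC_h,\qquad \ip uv=0 .
\]
We call $(u,v)$ the \emph{$h$-decomposition} of $w$ and set $J_hw\coloneqq u$ and $R_hw\coloneqq u-v$.
As explained in \cite[\S4.2]{Ban26}, $J_hw$ can be computed by solving one scalar equation involving $\prox_h$.
The algorithm of \cite[\S4.1]{Ban26} is $w^{k+1}=w^k+J_g(2J_fw^k-w^k)-J_fw^k$, that is,
\begin{equation}\label{eqn:dra}
  w^{k+1}=Tw^k,\qquad T\coloneqq\half(\Id+R),\qquad R\coloneqq R_gR_f. \tag{DRA}
\end{equation}
For quadratic cone programs it is the SCS algorithm \cite[\S5]{Ban26}.

We say that an operator $R$ on a Hilbert space is \emph{spherical} if
\[
  \norm{Rw}=\norm w\quad\text{and}\quad\ip{Rw}{Rw'}\ge\ip w{w'}\qquad\text{for all }w,w'.
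\]
Equivalently, $R$ is nonexpansive and preserves the norm.
Such an operator is positively homogeneous, by the equality case of the Cauchy-Schwarz inequality applied to $\ip{R(tw)}{Rw}\ge t\norm w^2$.
Expanding the definition, we see that $T=\half(\Id+R)$ satisfies
\begin{subequations}
\begin{align}
  \ip{Tw}{w}&=\norm{Tw}^2, \label{eqn:T:orth}\\
  2\ip{Tw}{Tw'}&\ge\ip{Tw}{w'}+\ip{w}{Tw'}, \label{eqn:T:pascal}\\
  \ip{Tw}{w^\star}&\ge\ip w{w^\star}\qquad\text{for all }w^\star\in\Fix R. \label{eqn:T:fejer}
\end{align}
\end{subequations}
Since $0\in\Fix R$, every orbit $w^{k+1}=Tw^k$ has nonincreasing norms and converges weakly to a point $\bar w\in\Fix R$ \cite[Thm.~5.15]{BC17}.

\begin{lemma}\label{lem:fix}
The operator $R=R_gR_f$ is spherical.
The map $(u,v)\mapsto u+v$ is a bijection from the solutions of \eqref{eqn:hsde} onto $\Fix R$, and its inverse is the $f$-decomposition.
\end{lemma}
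\begin{proof}
For $h$-decompositions $w=u+v$ and $w'=u'+v'$ we have
\begin{equation}\label{eqn:defect}
  \ip{R_hw}{R_hw'}-\ip w{w'}=-2\big(\ip u{v'}+\ip{u'}v\big).
\end{equation}
This is nonnegative by \eqref{eqn:cross} and vanishes for $w=w'$.
Hence $R_f$, $R_g$, and $R$ are spherical.
If $(u,v)$ is the $f$-decomposition of $w$, then $Rw=w$ is equivalent to $J_g(u-v)=u$, and so to $(u,-v)\in\cC_g$.
Finally, every solution satisfies $\pm\ip uv\le0$ by \eqref{eqn:cross}, and is therefore the $f$-decomposition of $u+v$.
\end{proof}

We use this bijection to identify fixed points with solutions.
In particular, $(\bar u,\bar v)$ denotes the solution that corresponds to the limit $\bar w$.

\subsection{An invariant half-space}

Our initial point will be
\[
  q\coloneqq(\prox_g(0),1)\in\cX .
\]

\begin{lemma}\label{lem:half}
We have $\ip{Rw}{q}\ge0$ for all $w\in\cX$.
If \eqref{eqn:hsde} has a conclusive solution, then $\ip{w^\star}q>0$ for some $w^\star\in\Fix R$.
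\end{lemma}
\begin{proof}
Let $x_0=\prox_g(0)$.
Then $-x_0\in\partial g(x_0)$, so that $g(x_0)+g^*(-x_0)=-\norm{x_0}^2$ and $(q,\norm q^2e-q)\in\cC_g$.
Using this pair in \eqref{eqn:cross} gives
\begin{equation}\label{eqn:half}
  \ip{u-v}q\ge\tau\norm q^2\ge0\qquad\text{for all }(u,v)\in\cC_g ,
\end{equation}
which proves the first claim.
If $(u,v)$ is a solution with $\tau>0$, then \eqref{eqn:half} applied to $(u,-v)$ gives $\ip{u+v}q>0$.
If $\eta\coloneqq-\DP(\nu)>0$ for some $\nu$, take $u=0$ and $v=(\nu,-\sigma_{\dom f}(\nu))$.
If $\eta\coloneqq-\DD(x)>0$ for some $x$, take $u=(x,0)$ and $v=(0,-\sigma_{\dom f^*}(x))$.
In both cases $(u,v)$ is a solution and $(u,-v+\eta e)\in\cC_g$, so \eqref{eqn:half} gives $\ip{u+v}q\ge\eta$.
\end{proof}

\begin{remark}
The sign condition of \cite[\S4.5.1]{Ban26} says that $\inf g+\inf g^*\ge0$.
This is the same as $g^*(0)+g(0)\le0$, or $\prox_g(0)=0$.
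The condition therefore holds exactly when $q$ is the initial point $e$ used in \cite{OCPB16,OD21,Ban26}.
\end{remark}

\section{Convergence without Assumptions}\label{sec:main}

We measure progress by the \emph{relative residual}
\[
  \rho_k\coloneqq\norm{w^{k+1}-w^k}/\norm{w^k}.
\]
Up to a factor $\sqrt2$, this is the relative distance between the two projections, which is suggested as a termination criterion in \cite[\S4.6]{Ban26}.

\begin{theorem}\label{thm:main}
Let $f,g\in\Gamma_0(\cH)$ be arbitrary and run \eqref{eqn:dra} from $w^1=q$.
Then the following hold for all $k\in\Nat$.
\begin{enumerate}[label=(\roman*)]
  \item\label{it:norm} $\norm{w^{k+1}}^2\ge4^{-k}\binom{2k}{k}\norm{w^1}^2$.
  \item\label{it:res} $\rho_{k+1}\le\rho_k\le\pi/\sqrt{2k}$.
  \item\label{it:dim} If $\dim\cH=n<\infty$, then $\norm{w^k}\ge\norm{\bar w}\ge5^{-(n+1)}\norm{w^1}$.
  \item\label{it:sep} If $\dim\cH<\infty$ or a conclusive solution exists, then $\bar w\ne0$ and one of the following holds: $\bar\tau>0$, or $\bar\nu$ separates the primal domains properly, or $\bar x$ separates the dual domains properly.
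\end{enumerate}
\end{theorem}

We will see in \S\ref{sec:examples} that \ref{it:norm} can hold with equality for all $k$, that $\rho_k$ can equal $1/\sqrt{2k}$, and that $\norm{\bar w}/\norm{w^1}$ can be exponentially small in $n$.
The next four subsections prove the four parts.

\subsection{Norm of the iterates}

Set $w^0\coloneqq0$ and define, for $i,j\in\Nat$,
\[
  S_{ij}\coloneqq\ip{w^i}{w^j}-\half\ip{w^{i-1}}{w^j}-\half\ip{w^i}{w^{j-1}} .
\]
Then $S_{11}=\norm q^2$, and
\begin{equation}\label{eqn:S}
  S_{ij}\ge0\qquad\text{for all }i,j\in\Nat .
\end{equation}
Indeed, for $i,j\ge2$ this is \eqref{eqn:T:pascal}, while for $i\ge2$ we have $S_{i1}=S_{1i}=\half\ip{Rw^{i-1}}q\ge0$ by Lemma~\ref{lem:half}.
Induction on $i+j$ and Pascal's rule now give
\begin{equation}\label{eqn:acute}
  \ip{w^{i+1}}{w^{j+1}}\ge2^{-(i+j)}\binom{i+j}{i}\norm q^2>0\qquad\text{for all }i,j\ge0 .
\end{equation}
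The case $i=j=k$ is Theorem~\ref{thm:main}\ref{it:norm}.

\subsection{Relative residual}

Inequality \eqref{eqn:acute} shows that any two iterates form an acute angle.
The next lemma says that the normalized iterates can leave a great circle only by slowing down.
We will combine these two facts.

\begin{lemma}\label{lem:second}
Let $R$ be spherical and $w^{k+1}=\half(w^k+Rw^k)$.
For all $c\ge0$,
\begin{equation}\label{eqn:second}
  \norm{w^{k+2}-2cw^{k+1}+cw^k}^2\le\norm{w^{k+2}}^2-2c\norm{w^{k+1}}^2+c^2\norm{w^k}^2 .
\end{equation}
In particular, if all iterates are nonzero, then $\norm{w^{k+1}}/\norm{w^k}$ is nondecreasing.
\end{lemma}
\begin{proof}
By \eqref{eqn:T:orth}, $\ip{w^{i+1}}{w^i}=\norm{w^{i+1}}^2$ for all $i$.
By \eqref{eqn:T:pascal} with $w=w^k$ and $w'=w^{k+1}$, we have $\ip{w^k}{w^{k+2}}\le2\norm{w^{k+2}}^2-\norm{w^{k+1}}^2$.
Expanding the left-hand side of \eqref{eqn:second} and substituting these relations gives the inequality.
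For the last claim take $c=\norm{w^{k+1}}^2/\norm{w^k}^2$.
\end{proof}

Define $\alpha_k\in[0,\pi/2[$ by $\cos\alpha_k=\norm{w^{k+1}}/\norm{w^k}$.
Then $\rho_k=\sin\alpha_k$ by \eqref{eqn:T:orth}, and $\alpha_k$ is nonincreasing by Lemma~\ref{lem:second}.
We claim that, for all integers $L\ge4$ and $j\ge1$,
\begin{equation}\label{eqn:step}
  \alpha_j\le\pi/L\quad\Longrightarrow\quad\alpha_{j+L-1}\le\pi/(L+1).
\end{equation}
Let $\beta=\pi/L$, and put $y_i=w^{j+i}/\cos^i\beta$ and $\eta_i=\norm{y_i}^2$ for $0\le i\le L$.
With $c=\cos^2\beta$, inequality \eqref{eqn:second} says that $d_i\coloneqq y_{i+1}-2(\cos\beta)y_i+y_{i-1}$ satisfies
\[
  \norm{d_i}^2\le\eta_{i+1}-2\eta_i+\eta_{i-1},\qquad 1\le i\le L-1 .
\]
Collecting the coefficients of each $y_i$ gives
\[
  \sum_{i=1}^{L-1}\sin(i\beta)\,d_i=(\sin\beta)(y_0+y_L).
\]
We have $\ip{y_0}{y_L}\ge0$ by \eqref{eqn:acute}, $\eta_1\ge\eta_0$ because $\alpha_j\le\beta$, and $\sum_{i=1}^{L-1}\sin^2(i\beta)=L/2$.
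The Cauchy-Schwarz inequality therefore yields
\[
  \eta_L\sin^2\beta\le\frac L2\sum_{i=1}^{L-1}\norm{d_i}^2\le\frac L2\big((\eta_L-\eta_{L-1})-(\eta_1-\eta_0)\big)\le\frac L2(\eta_L-\eta_{L-1}).
\]
Since $1-\eta_{L-1}/\eta_L=\cos^2\beta\,(\tan^2\beta-\tan^2\alpha_{j+L-1})$, this rearranges to
\[
  \tan^2\alpha_{j+L-1}\le(1-2/L)\tan^2(\pi/L).
\]
By Lemma~\ref{lem:tan}, the right-hand side is at most $\tan^2(\pi/(L+1))$, which proves \eqref{eqn:step}.

Part \ref{it:norm} gives $\alpha_1\le\pi/4$.
Hence, by induction, $\alpha_{k_L}\le\pi/L$ for all $L\ge4$, where $k_L=(L-1)(L-2)/2-2$.
Given $k\in\Nat$, choose $L\ge4$ with $k_L\le k<k_{L+1}$.
Then $2k<L^2$, and so $\rho_k\le\alpha_k\le\pi/L\le\pi/\sqrt{2k}$.
This proves Theorem~\ref{thm:main}\ref{it:res}.

\subsection{Norm of the limit}

We show that a large loss of norm produces many almost orthogonal vectors.
For $t\in\left]0,1\right]$ consider the Abel means
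\[
  z(t)\coloneqq t\sum_{k\ge1}(1-t)^{k-1}w^k .
\]
The curve $z$ is continuous and $z(1)=w^1$.
Since $\cH$ is finite-dimensional, $w^k\to\bar w$ strongly, and so $z(t)\to\bar w$ as $t\downarrow0$.
The definition of $S_{ij}$ gives
\[
  \Sigma(s,t)\coloneqq\sum_{i,j\ge1}S_{ij}(1-s)^{i-1}(1-t)^{j-1}=\frac{s+t}{2st}\,\ip{z(s)}{z(t)},
\]
where the series converges absolutely because the iterates are bounded.
By \eqref{eqn:S}, $\Sigma$ is nonnegative and nonincreasing in each argument.
For $t\le s$ we thus have $\Sigma(s,t)\le\Sigma(t,t)=\norm{z(t)}^2/t$, which means that
\begin{equation}\label{eqn:abel}
  0\le\ip{z(s)}{z(t)}\le\frac{2s}{s+t}\norm{z(t)}^2\le2\norm{z(t)}^2 .
\end{equation}
Suppose that $\norm{\bar w}<5^{-(n+1)}\norm{w^1}$.
By continuity there are $1=t_0>t_1>\dots>t_{n+1}>0$ with $\norm{z(t_i)}=5^{-i}\norm{w^1}$.
By \eqref{eqn:abel}, the Gram matrix of the unit vectors $z(t_i)/\norm{z(t_i)}$ has its $(i,j)$ entry in $[0,2\cdot5^{-|i-j|}]$ for $i\ne j$.
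In each row, the off-diagonal entries sum to less than $4\sum_{l\ge1}5^{-l}=1$.
The matrix is strictly diagonally dominant, so these $n+2$ vectors are linearly independent.
This contradicts $\dim\cX=n+1$ and proves Theorem~\ref{thm:main}\ref{it:dim}.

\subsection{Separating hyperplanes}

\begin{lemma}\label{lem:sep}
Let $w=u+v\in\Fix R$ and suppose that $-w\notin\Fix R$.
Then $\tau>0$, or $\nu$ separates the primal domains properly, or $x$ separates the dual domains properly.
\end{lemma}
\begin{proof}
Suppose that all three alternatives fail.
Then $\tau=0$, and neither $\DP(\nu)$ nor $\DD(x)$ is negative.
As their sum is nonpositive, both vanish, and both constraints of \eqref{eqn:hsde} hold with equality.
Moreover, $\ip\cdot\nu$ is constant on $\dom f\cup\dom g$, and $\ip x\cdot$ is constant on $\dom f^*\cup(-\dom g^*)$.
Each of the four support functions in the constraints therefore changes sign when $(x,\nu)$ does.
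Hence $(-u,-v)$ is a solution, a contradiction.
\end{proof}

We can now prove Theorem~\ref{thm:main}\ref{it:sep}.
By \eqref{eqn:T:fejer} and weak convergence,
\begin{equation}\label{eqn:limit}
  \ip{\bar w}{w^\star}\ge\ip q{w^\star}\qquad\text{for all }w^\star\in\Fix R .
\end{equation}
If a conclusive solution exists, then \eqref{eqn:limit} and Lemma~\ref{lem:half} give $\bar w\ne0$; this is the argument of \cite{OCPB16,OD21} with a new initial point.
If $\dim\cH<\infty$, then $\bar w\ne0$ by \ref{it:dim}.
If $-\bar w$ were a fixed point, then \eqref{eqn:limit} and Lemma~\ref{lem:half} would give $-\norm{\bar w}^2\ge\ip q{-\bar w}\ge0$.
So $-\bar w\notin\Fix R$, and Lemma~\ref{lem:sep} completes the proof.

\subsection{Other initial points}

In finite dimensions the qualitative part of Theorem~\ref{thm:main} holds on a whole half-space of initial points.
We state this for general spherical operators because we will need that form in \S\ref{sec:plq}.

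\begin{theorem}\label{thm:start}
Let $R$ be a spherical operator on a finite-dimensional Hilbert space, and let $q$ be a vector with $\ip{Rw}q\ge0$ for all $w$.
If $\ip{w^1}q>0$, then the limit $\bar w$ of $w^{k+1}=\half(w^k+Rw^k)$ satisfies $-\bar w\notin\Fix R$.
In particular, $\bar w\ne0$.
\end{theorem}
\begin{proof}
We first split off the subspace on which $R$ is an orthogonal transformation.
If $R(-a)=-Ra$, then the definition of a spherical operator, applied to $a$ and $-a$, gives $\ip{Rw}{Ra}=\ip wa$ for all $w$.
It follows that $\norm{Rw+Ra}=\norm{w+a}$ and $\ip{R(w+a)}{Rw+Ra}\ge\norm{w+a}^2$, and hence $R(w+a)=Rw+Ra$.
Consequently,
\[
  E\coloneqq\{a\mid R^j(-a)=-R^ja\text{ for all }j\in\Nat\}
\]
is a subspace that $R$ maps linearly and isometrically into itself, and thus onto itself.
This implies that $E\perp q$ and $R(E^\perp)\subseteq E^\perp$, and that the projections of the $w^k$ onto $E^\perp$ again form an orbit.
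If $-\bar w\in\Fix R$, then $\bar w\in E$, and the projected orbit tends to zero.
It thus suffices to show that $\bar w\ne0$ when $w^1\in E^\perp$.

We have $\ip{w^k}q\ge2^{1-k}\ip{w^1}q>0$, so all iterates are nonzero.
By Lemma~\ref{lem:second}, $\norm{w^{k+1}}/\norm{w^k}$ converges to $\cos\beta$ for some $\beta\in[0,\pi/2[$.
Let $y\in E^\perp$ be a cluster point of $w^k/\norm{w^k}$.
By continuity and homogeneity of $T$, all the vectors $y_i\coloneqq T^iy/\cos^i\beta$, $i\ge0$, have norm one.

Suppose that $\beta>0$.
Then \eqref{eqn:T:orth} gives $\ip{y_0}{y_1}=\cos\beta$, and \eqref{eqn:second} with $c=\cos^2\beta$ gives $y_{i+2}=2(\cos\beta)y_{i+1}-y_i$.
So the $y_i$ lie in a plane $\Pi$, each is obtained from the previous one by a rotation through $\beta$, and $Ry_i=y_{i+2}=Uy_i$, where $U$ is the rotation of $\Pi$ through $2\beta$.
For $w\in\Pi$ and all $i\ge0$,
\[
  \ip{Rw-Uw}{y_{i+2}}=\ip{Rw}{Ry_i}-\ip w{y_i}\ge0 .
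\]
The vectors $y_{i+2}$ generate $\Pi$ as a convex cone, so $Rw-Uw\perp\Pi$.
Since $\norm{Rw}=\norm{Uw}$, we get $Rw=Uw$.
But then $y\in\Pi\subseteq E$, which is impossible.

Hence $\beta=0$, and $y\in\Fix R$ by \eqref{eqn:T:orth}.
Some iterate satisfies $\ip{w^k}y>0$, and \eqref{eqn:T:fejer} gives $\ip{\bar w}y>0$.
\end{proof}

Since $\ip eq=1$, Lemmas~\ref{lem:half} and~\ref{lem:sep} give the following for the original initialization.

\begin{corollary}
Let $\dim\cH<\infty$ and $f,g\in\Gamma_0(\cH)$.
The conclusion of Theorem~\ref{thm:main}\ref{it:sep} holds for every $w^1$ with $\ip{w^1}q>0$, and in particular for $w^1=e$.
\end{corollary}

\section{Piecewise Linear-Quadratic Problems}\label{sec:plq}

Let $g=\iota_K$, where $K$ is a nonempty closed convex cone.
Then $q=e$, and the second constraint of \eqref{eqn:hsde} says that $x\in K$, $-\nu\in K^\ominus$, $\tau\ge0$, and $\kappa\ge0$.
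For a solution with $\tau=0$ we get
\begin{equation}\label{eqn:conic}
  \DP(\nu)+\DD(x)=\sigma_{\dom f}(\nu)+\sigma_{\dom f^*}(x)\le-\kappa\le0 .
\end{equation}
Hence every fixed point with $r=\tau+\kappa>0$ is conclusive.

A function in $\Gamma_0(\R^n)$ is \emph{piecewise linear-quadratic (PLQ)} if its domain is a finite union of polyhedra on each of which it is a polynomial of degree at most two.

\begin{theorem}\label{thm:plq}
Let $f\in\Gamma_0(\R^n)$ be PLQ, and let $g=\iota_K$ for a polyhedral cone $K$.
If $r^1>0$, then \eqref{eqn:dra} converges to a conclusive solution.
\end{theorem}
\begin{proof}
Suppose that $\bar w$ is non-conclusive.
Then $\bar\tau=0$, and all terms compared in \eqref{eqn:conic} vanish, so $\bar\kappa=0$ and $\bar r=0$.
Lemma~\ref{lem:local} therefore applies to $f$ at $(\bar u,\bar v)$ and to $g$ at $(\bar u,-\bar v)$.
Together with \eqref{eqn:defect} and the continuity of the decompositions, it gives $\varepsilon>0$ such that
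\begin{equation}\label{eqn:localiso}
  \norm{Rw-\bar w}=\norm{w-\bar w}\qquad\text{whenever }\norm{w-\bar w}\le\varepsilon .
\end{equation}
For $\xi\in\cX$ define
\[
  R'\xi\coloneqq\big(R(\bar w+t\xi)-\bar w\big)/t,\qquad\text{where }t>0\text{ and }t\norm\xi\le\varepsilon .
\]
This does not depend on $t$.
Indeed, for $0<s<t$ the point $R(\bar w+s\xi)$ is within $s\norm\xi$ of $\bar w$ and within $(t-s)\norm\xi$ of $R(\bar w+t\xi)$.
These two points are at distance $t\norm\xi$ by \eqref{eqn:localiso}, so $R(\bar w+s\xi)=\bar w+sR'\xi$.

The operator $R'$ is nonexpansive, as one sees by using the same $t$ for two arguments, and it preserves the norm by \eqref{eqn:localiso}.
Since $\bar r=0$, Lemma~\ref{lem:half} gives $\ip{R'\xi}e\ge0$ for all $\xi$.
For large $k$, the vectors $\xi^k=w^k-\bar w$ satisfy
\[
  \xi^{k+1}=\half(\xi^k+R'\xi^k),\qquad\ip{\xi^k}e=r^k\ge2^{1-k}r^1>0 .
\]
By Theorem~\ref{thm:start} applied to $R'$, they do not converge to zero.
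This contradicts $w^k\to\bar w$.
\end{proof}

The splitting in \cite[\S5]{Ban26} satisfies the assumptions of Theorem~\ref{thm:plq} whenever the cone is polyhedral.

\begin{corollary}
On every convex quadratic program, and in particular on every linear program, the SCS algorithm \cite[Alg.~5.1]{OD21} started at $e$ converges to a conclusive solution.
\end{corollary}

\subsection{Lifting to a product space}\label{sec:lift}

Any pair $f,g\in\Gamma_0(\cH)$ can be brought into conic form by the lifting of \cite{Pie84}.
On $\cH\times\cH$ define
\begin{equation}\label{eqn:lift}
  \mathbf f(x_1,x_2)\coloneqq f(x_1)+g(x_2),\qquad\mathbf g\coloneqq\iota_{\{x_1=x_2\}} .
\end{equation}
Every solution of the embedding of $(\mathbf f,\mathbf g)$ has primal part $(x,x)$ and dual part $(\nu,-\nu)$.
Such a pair is a primal-dual solution for $(\mathbf f,\mathbf g)$ exactly when $(x,\nu)$ is one for $(f,g)$.
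The functions $\DP$ and $\DD$ of the lifted problem take the values $\DP(\nu)$ and $\DD(x)$ at these points, and are infinite at points not of this form.
The two problems thus have the same primal-dual solutions and infeasibility certificates.
The operator $\prox_{\mathbf f}$ consists of $\prox_f$ and $\prox_g$, and $R_{\mathbf g}(p_1,p_2,r)=(p_2,p_1,|r|)$.

\begin{corollary}
If $f,g\in\Gamma_0(\R^n)$ are PLQ, then \eqref{eqn:dra} applied to \eqref{eqn:lift} and started at $e$ converges to a conclusive solution.
\end{corollary}

This covers the structured problems of \cite[\S6]{Ban26}, on which the unlifted algorithm can fail; see \S\ref{sec:ex:box}.

\section{Anchored Algorithm}\label{sec:anchor}

For general convex functions, conic form alone does not guarantee a conclusive limit; see \S\ref{sec:ex:soc}.
We therefore also change the iteration.
Let $R=R_{\mathbf g}R_{\mathbf f}$ and $T=\half(\Id+R)$ be the operators of the lifted problem \eqref{eqn:lift}, and consider
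\[
  w^1=e,\qquad w^{k+1}=Rw^k+e .
\]
The iteration is written out in Algorithm~\ref{alg:anchor}.
Each step solves one scalar equation involving $\prox_f$ and $\prox_g$, and there are no parameters to choose.

\begin{algorithm}[t]
\caption{Anchored splitting for the HSDE of problem \eqref{eqn:P}.}
\label{alg:anchor}
\begin{algorithmic}[1]
  \State $(p_1^1,p_2^1,r^1)\gets(0,0,1)$
  \For{$k=1,2,\ldots$}
    \State $(x_1^k,x_2^k,\tau^k)\gets J_{\mathbf f}(p_1^k,p_2^k,r^k)$
    \State $(p_1^{k+1},p_2^{k+1},r^{k+1})\gets\big(2x_2^k-p_2^k,\ 2x_1^k-p_1^k,\ |2\tau^k-r^k|+1\big)$
  \EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:anchor}
Let $\cH$ be any real Hilbert space and $f,g\in\Gamma_0(\cH)$.
The iterates of Algorithm~\ref{alg:anchor} have the following properties.
\begin{enumerate}[label=(\roman*)]
  \item $w^k/k$ converges strongly to $\bar w\coloneqq P_{\Fix R}\,e$.
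  \item If a primal-dual solution or a certificate of strong infeasibility exists, then $\bar w$ is conclusive. Otherwise $\bar w=0$.
  \item For all $k\in\Nat$,
  \[
    \frac{\norm{Tw^k-w^k}}{\norm{w^k}}\le\frac1{\max\{\sqrt k,\ k\norm{\bar w}\}} .
  \]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By homogeneity, $y^k=w^k/k$ satisfies $y^{k+1}=\frac1{k+1}e+\frac k{k+1}Ry^k$.
This is Halpern's iteration with anchor $e$.
For a nonexpansive operator on a Hilbert space that has a fixed point, it converges strongly to the projection of the anchor onto the fixed point set \cite{Wit92}.

(ii) Since $\Fix R$ is a closed convex cone, $\bar r=\ip{\bar w}e=\norm{\bar w}^2$.
So $\bar w$ is conclusive if it is nonzero, by the observation after \eqref{eqn:conic}.
Conversely, if a primal-dual solution or a certificate exists, then Lemma~\ref{lem:half} and its proof give a fixed point $w^\star$ with $\ip{w^\star}e>0$.
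Then $e\notin(\Fix R)^\ominus$, and so $\bar w\ne0$.

(iii) Put $w^0=0$, so that $w^1=Rw^0+e$.
Nonexpansiveness gives $\norm{w^{k+1}-w^k}\le\norm{w^1-w^0}=1$, and hence $\norm{Tw^k-w^k}=\half\norm{w^{k+1}-w^k-e}\le1$.
This is the usual residual bound for Halpern's iteration; compare \cite{Lie21}.
Furthermore, $\ip{Rw^k}e\ge0$ and $\ip{Rw^k}{\bar w}\ge\ip{w^k}{\bar w}$ imply that
\[
  \norm{w^{k+1}}^2\ge\norm{w^k}^2+1,\qquad\ip{w^{k+1}}{\bar w}\ge\ip{w^k}{\bar w}+\norm{\bar w}^2 .
\]
Thus $\norm{w^k}\ge\sqrt k$ and $\norm{w^k}\ge k\norm{\bar w}$.
\end{proof}

\begin{remark}
The operator $J_{\mathbf f}$ is continuous and positively homogeneous.
Hence, if a primal-dual solution exists, then $\tau^k/k\to\bar\tau>0$ and $(x_1^k,p_1^k-x_1^k)/\tau^k$ converges strongly to a primal-dual solution.
If \eqref{eqn:P} or \eqref{eqn:D} is strongly infeasible, then $(x_1^k,p_1^k-x_1^k)/k$ converges strongly to a pair $(\bar x,\bar\nu)$ with $\DP(\bar\nu)+\DD(\bar x)<0$.
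\end{remark}

\section{Examples}\label{sec:examples}

All examples have the form $f=\iota_C$ and $g=\iota_K$, with closed convex sets $C$ and $K$ such that $0\in K$.
The sign condition of \cite{Ban26} therefore holds, and we run \eqref{eqn:dra} from $w^1=q=e$.
Let $\widehat C$ be the closed convex cone generated by $C\times\{1\}$.
Then $\cC_f=\widehat C\times\widehat C^\ominus$, so $J_f=P_{\widehat C}$, and likewise $J_g=P_{\widehat K}$.

\subsection{Sharpness of the dimension-free bounds}

Let $\cH=\ell^2$ and
\[
  C=\{x\mid x_1=1,\ x_2=x_3,\ x_4=x_5,\ \ldots\},\qquad K=\{x\mid x_1=x_2,\ x_3=x_4,\ \ldots\}.
\]
Regard $r$ as the coordinate with index $0$, and let $e_0=e,e_1,e_2,\ldots$ be the standard basis of $\cX$.
On vectors with nonnegative entries, $R_f$ exchanges the coordinates within the pairs $(0,1),(2,3),\ldots$, and $R_g$ exchanges them within $(1,2),(3,4),\ldots$.
So $R$ acts linearly on such vectors and $Re_{2j}=e_{2j+2}$.
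Consequently,
\[
  w^{k+1}=2^{-k}\sum_{j=0}^k\binom kje_{2j},\qquad\norm{w^{k+1}}^2=4^{-k}\binom{2k}k,\qquad\rho_k=\frac1{\sqrt{2k}} .
\]
Thus Theorem~\ref{thm:main}\ref{it:norm} holds with equality for all $k$, and part \ref{it:res} is sharp up to the factor $\pi$.
Here $w^k\to0$, so the limit can vanish in infinite dimensions when there is no conclusive solution.
Truncating the example to $\R^{2m}$ gives the same formulas for $k\le m$.

\subsection{Exponential dependence on the dimension}

\begin{proposition}\label{prop:exp}
For every $\vartheta\in\left]\half,1\right[$ and every even $n=2m$, there are an affine subspace $C$ and a linear subspace $K$ of $\R^n$ for which $\norm{\bar w}=\vartheta^{n/4}$.
\end{proposition}
\begin{proof}
Let $\mu_j=(1-\vartheta)\vartheta^{j-1}$.
We first choose $\phi_1,\ldots,\phi_m\in\left]0,\pi/2\right[$ such that
\[
  \chi_l(k)\coloneqq\vartheta^l+\sum_{j=1}^l\mu_j\cos^k\!\phi_j\,\cos\big((k+2)\phi_j\big)>0\qquad\text{for all }k\ge0\text{ and }0\le l\le m .
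\]
We have $\chi_0\equiv1$ and
\[
  \chi_l(k)=\chi_{l-1}(k)-\mu_l\big(1-\cos^k\!\phi_l\,\cos((k+2)\phi_l)\big).
\]
As $k\to\infty$, $\chi_{l-1}(k)$ tends to $\vartheta^{l-1}>2\mu_l$.
So $\chi_l(k)>0$ for all $k$ beyond a threshold that does not depend on $\phi_l$.
For the finitely many other $k$ it suffices to take $\phi_l$ small.

View $\mathbb C^m\times\R$ as a real Hilbert space, and consider the subspaces and the unit vector
\begin{gather*}
  V=\R^m\times\R,\qquad W=\exp(-\mathrm i\phi_1)\R\times\dots\times\exp(-\mathrm i\phi_m)\R\times\R,\\
  e=\big(\sqrt{\mu_1},\ldots,\sqrt{\mu_m},\sqrt{\vartheta^m}\big)\in V .
\end{gather*}
Identify this space with $\cX$ by taking $\cH=e^\perp$, and let $C=\{x\in\cH\mid x+e\in W\}$ and $K=V\cap\cH$.
Then $\widehat C$ and $\widehat K$ are the intersections of $W$ and $V$ with the half-space $\{\ip\cdot e\ge0\}$.

Consider first the linear iteration that projects onto $W$ and $V$ instead.
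Its operator $(2P_V-\Id)(2P_W-\Id)$ multiplies the $j$-th complex coordinate by $\exp(2\mathrm i\phi_j)$ and fixes the last coordinate.
Hence the $j$-th coordinate of $w^{k+1}$ is $\sqrt{\mu_j}\cos^k\!\phi_j\exp(\mathrm ik\phi_j)$, and $\ip{(2P_W-\Id)w^{k+1}}e=\chi_m(k)$.
The inner products of $e$ with the two projections formed in step $k+1$ are therefore $\half(r^{k+1}+\chi_m(k))=r^{k+2}$ and $\chi_m(k)$.
Both are positive, by induction on $k$.
So these projections lie in $\widehat C$ and $\widehat K$, and the linear iteration coincides with \eqref{eqn:dra}.
Its limit is $(0,\ldots,0,\sqrt{\vartheta^m})$.
\end{proof}

The best base for an exponential bound in Theorem~\ref{thm:main}\ref{it:dim} thus lies between $1/5$ and $2^{-1/4}$.
We have not determined its exact value.

\subsection{Non-conclusive limit for a box constraint}\label{sec:ex:box}

Let $\cH=\R^2$ and
\[
  C=\big\{(\tfrac45,\tfrac35)\big\},\qquad K=\left]-\infty,0\right]\times\left[-\tfrac53,+\infty\right[ .
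\]
The problem is strongly infeasible, since $\DP(-1,0)=-\frac45$.
The cone $\widehat C$ is the ray through $(4,3,5)$, and $\widehat K^\ominus$ is generated by $(1,0,0)$, $(0,-3,-5)$, and $(0,0,-1)$.
With $u^k=P_{\widehat C}w^k$ and $v^k=w^k-u^k$, the iteration is $w^{k+1}=v^k+P_{\widehat K}(u^k-v^k)$.
Its first three steps are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
  k & w^k & u^k & u^k-v^k & P_{\widehat K}(u^k-v^k)\\ \hline
  1 & (0,0,1) & \frac1{10}(4,3,5) & \frac1{10}(8,6,0) & \frac1{10}(0,6,0)\\
  2 & \frac1{10}(-4,3,5) & \frac9{250}(4,3,5) & \frac1{250}(172,-21,-35) & 0\\
  3 & \frac4{125}(-17,6,10) & 0 & \frac4{125}(17,-6,-10) & 0
\end{array}
\]
Thus $\bar w=w^3$, with $\bar x=0$, $\bar\tau=0$, and $\bar\nu$ a positive multiple of $(-17,6)$.
We have $\DD(0)=0$ and $\DP(-17,6)=-10+10=0$.
The limit is therefore non-conclusive, although both assumptions of \cite[\S4.5.1]{Ban26} hold and an infeasibility certificate exists.
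In particular, the polyhedral cone in Theorem~\ref{thm:plq} cannot be replaced by a box containing the origin.

\subsection{Non-conclusive limit for a second-order cone}\label{sec:ex:soc}

Let $\cH=\R^5$, with coordinates $(a,b,y,z,s)$.
For small $\psi>0$ define $c=(c_y,c_z,c_s)$ by
\[
  c_z=\tfrac32\tan\psi,\qquad c_y=\cos\psi+c_z\sin\psi,\qquad c_s=\sqrt{\tfrac32-c_y^2-c_z^2}.
\]
Since $c_s^2\to\half$ as $\psi\to0$, we can fix $\psi$ such that $c_s^2\ge\frac38$.
Let
\[
  C=\big\{a=b,\ \ y=\cos\psi+z\sin\psi,\ \ \ip{(y,z,s)}c\ge\tfrac32\big\},\qquad K=\big\{a\ge\sqrt{b^2+y^2}\big\}.
\]
The point $(0,0,0,-\cot\psi,s)$ lies in $C\cap K$ for large $s$, and together with $\nu=0$ it is a primal-dual solution.
We will use that $R_f$ exchanges $a$ and $b$, and that
\[
  R_g(0,b,y,z,s,r)=\big(\sqrt{b^2+y^2},0,0,z,s,|r|\big).
\]
We claim that, for all $k\ge2$,
\begin{equation}\label{eqn:soc}
  w^k=\big(a^k,0,0,r^k\tan\psi,\tfrac25c_s,r^k\big),\qquad r^k=\tfrac35\cdot2^{2-k},
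\end{equation}
for some $a^k\ge0$.
The vectors $\frac25(0,0,c,1)\in\widehat C$ and $\frac25(0,0,-c,\frac32)\in\widehat C^\ominus$ are orthogonal and sum to $e$.
Hence $R_fe=(0,0,\frac45c,-\frac15)$, which gives \eqref{eqn:soc} for $k=2$.

Now assume \eqref{eqn:soc} and drop the index $k$.
In the coordinates $(y,z,s,\tau)$, the projection of $w$ onto the hyperplane $y=\tau\cos\psi+z\sin\psi$ is
\[
  \Big(\frac r{2\cos\psi},\ \frac r2\tan\psi,\ \frac25c_s,\ \frac r2\Big).
\]
This point satisfies $\tau\ge0$ and the remaining constraint of $\widehat C$, because
\[
  \ip{(y,z,s)}c-\tfrac32\tau\ge\tfrac r2+\tfrac25c_s^2-\tfrac34r\ge\tfrac3{20}-\tfrac r4\ge0 .
\]
Therefore $R_fw=(0,a,r/\cos\psi,0,\frac25c_s,0)$ and $Rw=(a',0,0,0,\frac25c_s,0)$ with $a'\ge0$.
Averaging with $w$ proves \eqref{eqn:soc} for $k+1$.

It follows that $\bar\tau+\bar\kappa=0$, and so $\bar\tau=0$.
No infeasibility certificate exists, so the limit is non-conclusive even though the problem has a primal-dual solution.
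Here $f$ is polyhedral and $K$ is a cone, so polyhedrality of $K$ cannot be dropped from Theorem~\ref{thm:plq}.

\begin{remark}
In this example $f$ contains an inequality constraint, so the splitting is not the one used by SCS.
We leave open whether SCS itself, started at $e$, can miss an existing conclusive solution when the cone is not polyhedral.
Theorem~\ref{thm:main} shows that its limit is nonzero in any case, and Algorithm~\ref{alg:anchor} never misses such a solution.
\end{remark}

\begin{appendices}

\section{Supporting Results}

\begin{lemma}\label{lem:tan}
For every integer $L\ge4$, we have $(1-2/L)\tan^2(\pi/L)\le\tan^2(\pi/(L+1))$.
\end{lemma}
\begin{proof}
For $L=4$ the claim is $\half\le5-2\sqrt5$.
For $t\ge5$, the inequality $\sin\theta\ge\theta-\theta^3/6$ gives
\[
  -\frac{d}{dt}\log\tan^2\frac\pi t=\frac{4\pi}{t^2\sin(2\pi/t)}\le\frac2{t-2\pi^2/(3t)}\le\frac2{t-3/2}\le\frac1{t-1}+\frac1{t-2}.
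\]
For $L\ge5$ we integrate over $[L,L+1]$, where the right-hand side has integral $\log(L/(L-2))$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $h\in\Gamma_0(\R^n)$ be PLQ, and let $(\bar u,\bar v)$ be an $h$-decomposition with
\[
  \bar\tau=0,\qquad(\rec h)(\bar x)+(\rec h^*)(\bar\nu)=-\bar\kappa .
\]
Then every $h$-decomposition $(u,v)$ sufficiently close to $(\bar u,\bar v)$ satisfies $\ip u{\bar v}+\ip{\bar u}v=0$.
\end{lemma}
\begin{proof}
We use two standard facts: $\dom h$ is polyhedral, and the graph of $\partial h$ is a finite union of polyhedra \cite[Props.~10.21 and~12.30]{RW98}.
Suppose that a sequence of $h$-decompositions $(u_j,v_j)\to(\bar u,\bar v)$ violates the identity.
After passing to a subsequence, either all $\tau_j$ are positive or all are zero.
Note that $\ip{\bar x}{\bar\nu}=\ip{\bar u}{\bar v}=0$.

Assume first that $\tau_j>0$.
From $(u_j,v_j)\in\cC_h$ and $\ip{u_j}{v_j}=0$ we get
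\[
  h(x_j/\tau_j)+h^*(\nu_j/\tau_j)\le-\kappa_j/\tau_j=\ip{x_j/\tau_j}{\nu_j/\tau_j},
\]
so $(x_j,\nu_j)/\tau_j$ lies in the graph of $\partial h$.
We may assume that all these points lie in one polyhedron $\Pi$ contained in that graph.
Since $\tau_j\to0$, we have $(\bar x,\bar\nu)\in\rec\Pi$.
For $(a,b)\in\Pi$ and $t>0$, equality in the Fenchel-Young inequality then gives
\[
  h(a+t\bar x)+h^*(b+t\bar\nu)=\ip ab+t\big(\ip a{\bar\nu}+\ip{\bar x}b\big).
\]
Dividing by $t$ and letting $t\to\infty$ yields $\ip a{\bar\nu}+\ip{\bar x}b=-\bar\kappa$.
For $(a,b)=(x_j,\nu_j)/\tau_j$ this is the required identity, a contradiction.

Assume now that $\tau_j=0$, and let $D=\rec(\dom h)$, which is a polyhedral cone.
Finiteness of $(\rec h)(x_j)$ and $\sigma_{\dom h}(\nu_j)$ gives $x_j\in D$ and $\nu_j\in D^\ominus$.
Since $\ip{x_j}{\nu_j}=0$, we have $\nu_j\in N_D(x_j)$ and $x_j\in N_{D^\ominus}(\nu_j)$.
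For large $j$, every constraint of $D$ that is active at $x_j$ is active at $\bar x$.
Hence $\nu_j\in N_D(\bar x)$, and so $\ip{\bar x}{\nu_j}=0$.
The same argument for $D^\ominus$ gives $\ip{x_j}{\bar\nu}=0$.
The identity holds again, which completes the proof.
\end{proof}

\end{appendices}

\end{document}
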